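# Bipartite Contraction Is WK[1]-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleting $k$ vertices or $k$ edges to make a graph bipartite are both problems with randomized polynomial kernels. Heggernes, van 't Hof, Lokshtanov, and Paul asked whether the third natural variant, in which $k$ edges are contracted, has a polynomial kernel. We show that it has none unless NP ⊆ coNP/poly.

In fact, BIPARTITE CONTRACTION($k$) is complete for the class WK[1] of Hermelin et al., so it has a polynomial Turing kernel only if every problem in that class has one. Hardness holds already for maximum degree four, while for maximum degree three the problem coincides with edge deletion. We also exclude polynomial-size approximate kernelization schemes. The main tool is a dichotomy for Boolean $s$-$t$ cut problems: submodular costs give a polynomial-time problem, and all other costs give a WK[1]-hard one.

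## 1 Introduction

A problem with parameter $k$ is *fixed-parameter tractable* if it can be solved in time $g(k)\cdot n^{O(1)}$ for some computable $g$. It has a *polynomial kernel* if its instances can be shrunk, in polynomial time, to equivalent instances of size $k^{O(1)}$. Making a graph bipartite has been a test case for both notions. Iterative compression was introduced for the vertex deletion version [22], and matroid methods entered kernelization through randomized polynomial kernels for the vertex and edge deletion versions [19].

The contraction version has been more resistant. BIPARTITE CONTRACTION($k$) asks whether at most $k$ edge contractions make a given graph bipartite. Heggernes et al. [16] proved it fixed-parameter tractable and asked whether it has a polynomial kernel. Guillemot and Marx [14] improved the running time to $2^{O(k^2)}n^{O(1)}$ and repeated the question, suggesting that matroid methods might apply. To our knowledge it has remained open, and no superpolynomial kernel lower bound was known. Other contraction problems give no clear hint: contraction to a path has a polynomial kernel, whereas contraction to a tree has none unless NP ⊆ coNP/poly [15].

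Lower bounds of the latter kind come from the composition framework [2, 12]. That framework is silent on *Turing* kernels, which may ask many small queries. Hermelin, Kratsch, Sołtys, Wahlström, and Wu [17] addressed this by replacing composition with completeness. Their class WK[1] captures problems whose solutions can be named with $(k+\log n)^{O(1)}$ bits and checked with equally few lookups in a precomputed table. They conjecture that no WK[1]-hard problem has a polynomial Turing kernel. Very recently, DIRECTED FEEDBACK VERTEX SET was shown to have no polynomial kernel unless NP ⊆ coNP/poly [23, 24], and to be WK[1]-hard [23].

We apply the approach of [17] to BIPARTITE CONTRACTION($k$), a problem not considered there, and obtain the following results.

- The problem is WK[1]-complete under deterministic reductions. Hence it has no polynomial kernel unless NP ⊆ coNP/poly, and no polynomial Turing kernel unless CLIQUE($k\log n$) and all other problems in WK[1] have one.
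- Hardness holds for graphs of maximum degree four, and also for graphs that become bipartite when one vertex is deleted. For maximum degree three there is a randomized polynomial compression.
- There is a constant $\delta>0$ such that the problem has no $(1+\delta)$-approximate polynomial kernel unless NP ⊆ coNP/poly.
- Every Boolean $s$-$t$ cut problem with a non-submodular splitting function is WK[1]-hard when parameterized by the cost of the cut.

Our hardness proof follows the plan of [17, Theorem 4]: an object is selected from a long list by paying only for one root-to-leaf path of a binary tree. There, the selection is enforced by clauses. We cannot afford clauses, since simulating one has a positive cost even when it is satisfied. Instead we use gadgets that are switched on when their two pins receive different values, and cost nothing when switched off. We place them on the dyadic intervals of a line. This arrangement is the T-fractal of Fluschnik et al. [11], who use it to select one input of a composition; see also [7] for compositions of cut problems. The new feature is that our gadgets *copy the selected object from the leaf to the root*. Several selectors can then be combined, which is what WK[1]-hardness requires.

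Section 2 collects definitions and the results we cite. Section 3 proves the dichotomy for cut problems, and Section 4 derives the completeness of BIPARTITE CONTRACTION($k$). Section 5 treats approximate kernels and further cut problems, and Section 6 lists open questions. Standard problem definitions are in Appendix A.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\oplus$ for addition modulo 2. As in [17], the parameter of a problem follows its name in parentheses.

**Definition 1 (Kernels).** A *polynomial compression* maps an instance with parameter $k$, in polynomial time, to an equivalent instance of size $k^{O(1)}$ of some fixed problem. It is a *polynomial kernel* if the target is the problem itself. A *polynomial Turing kernel* decides the problem in polynomial time using oracle queries of size $k^{O(1)}$.

**Definition 2 (PPTs and WK[1]).** A *polynomial parametric transformation* (PPT) is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. We write $L\le_{ppt}L'$ if there is one from $L$ to $L'$. The class WK[1] consists of all $L$ with $L\le_{ppt}$ CLIQUE($k\log n$). Hardness and completeness refer to PPTs.

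This description of WK[1] is equivalent to the original one by [17, Theorem 3]. If $L\le_{ppt}L'$, then a polynomial compression or polynomial Turing kernel for $L'$ yields one for $L$. Our main theorem relies on three known results.

**Proposition 1 ([17, Theorem 3]).** *EXACT SET COVER($n$), SET COVER($n$), and NDTM HALTING($k\log n$) are WK[1]-complete.*

**Proposition 2 ([9]; see [6, Chapter 15]).** *SET COVER($n$) has no polynomial compression unless NP ⊆ coNP/poly.*

**Proposition 3 ([14]).** *BIPARTITE CONTRACTION($k$) can be solved deterministically in time $2^{O(k^2)}n^{O(1)}$.*

Input graphs are simple, and loops and parallel edges are discarded after a contraction. Let $\mathrm{bc}(G)$ be the least number of contractions that make $G$ bipartite. The *rank* of $F\subseteq E(G)$ is the number of edges in a spanning forest of $(V(G),F)$. A *coloring* is any map $V(G)\to\{0,1\}$, and an edge is *monochromatic* if its ends have the same color. The following reformulation is from [16].

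**Lemma 1.** *The number $\mathrm{bc}(G)$ is the minimum, over all colorings, of the rank of the set of monochromatic edges.*

*Proof.* If $G/F$ is bipartite, lift a proper coloring of $G/F$ to $G$. Every monochromatic edge has both ends in one component of $(V(G),F)$, so the rank is at most $|F|$. Conversely, given a coloring, contract a spanning forest of its monochromatic edges. Every surviving edge has ends of different colors. □

## 3 A Dichotomy for Cut Problems

In this section we isolate the source of hardness in a form that does not mention contractions. A *splitting function* is a function $f:\{0,1\}^r\to\mathbb Z_{\ge0}$ with $f(0,\dots,0)=f(1,\dots,1)=0$.

**Definition 3.** Fix a splitting function $f$. An instance $I$ of $f$-CUT($k$) consists of Boolean variables, two of which are designated $s$ and $t$, a list of *terms*, and an integer $k$. A term is one of the following:

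- an *edge term* $(x,y)$, of cost $|x-y|$;
- an *$f$-term* $(x_1,\dots,x_r)$, of cost $f(x_1,\dots,x_r)$.

Terms may be repeated, and a variable may occur several times in a term. Let $\mathrm{opt}(I)$ be the least total cost of an assignment with $s=1$ and $t=0$. The question is whether $\mathrm{opt}(I)\le k$.

Recall that $f$ is *submodular* if and only if every two-variable function $g$ obtained by fixing $r-2$ of its arguments satisfies $g(1,1)+g(0,0)\le g(1,0)+g(0,1)$.

**Theorem 1.** *Let $f$ be a splitting function.*

- *If $f$ is submodular, then $f$-CUT($k$) is solvable in polynomial time.*
- *Otherwise, $f$-CUT($k$) is WK[1]-hard.*

In the first case the total cost is a submodular function, which can be minimized in polynomial time [13]. The second case follows from the two lemmas below. For the rest of the section, $f$ is fixed and not submodular, and hidden constants may depend on $f$.

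The first lemma adapts a standard argument from valued constraint satisfaction [5]. We regard polynomials in Boolean variables as multilinear, and write $\|P\|$ for the sum of the absolute values of the coefficients of $P$.

**Lemma 2.** *There is an integer $D\ge1$ with the following property. Given an integer polynomial $P(y_1,\dots,y_m)$ of degree at most two, one can compute, in time polynomial in $m+\|P\|$, an integer $0\le C_P=O(\|P\|)$ and a list of $O(\|P\|)$ terms on the variables $p,q,y_1,\dots,y_m$ such that:*

1. *if all these variables have the same value, the total cost is $0$;*
2. *if $p=1$ and $q=0$, the total cost is $D\cdot P(y_1,\dots,y_m)+C_P$.*

*Proof.* Property 1 holds for every list of terms, so assume $p=1$ and $q=0$. Since $f$ is not submodular, fixing all but two of its arguments suitably gives a function
$$g(x,y)=g_0+g_1x+g_2y+d\,xy$$
with integer coefficients and $d\ge1$. Substituting $p$ and $q$ for the fixed arguments yields an $f$-term of cost $g(y_i,y_j)$. The edge term $(y_i,y_j)$ has cost $y_i+y_j-2y_iy_j$. The edge terms $(y_i,q)$, $(y_i,p)$, and $(p,q)$ have costs $y_i$, $1-y_i$, and $1$.

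Put $D=2d$, and consider each monomial $\lambda y_iy_j$ of $P$. If $\lambda>0$, take $2\lambda$ copies of the $f$-term above. If $\lambda<0$, take $d|\lambda|$ copies of $(y_i,y_j)$. The total cost now differs from $DP$ by an affine integer polynomial of norm $O(\|P\|)$. Cancel its linear part with copies of $(y_i,q)$ and $(y_i,p)$. Finally, add copies of $(p,q)$ until the remaining constant is nonnegative. □

We call this list the *$P$-gadget* with *pins* $(p,q)$. We may place it on variables that are not all distinct, as both properties survive the identification of variables.

**Lemma 3.** EXACT SET COVER($n$) $\le_{ppt}$ $f$-CUT($k$).

*Proof.* Let a family of subsets of $[n]$ be given, with $n\ge1$. Add the empty set and remove duplicates. Then pad with empty sets up to the next power of two that is at least 2. This gives a list $S_0,\dots,S_{N-1}$ of polynomial length, where $N=2^h$ and $1\le h\le n$. Let $\chi_j\in\{0,1\}^n$ be the characteristic vector of $S_j$. An exact cover contains at most $n$ nonempty sets. So the input is a yes-instance if and only if there are indices $j_1,\dots,j_n$, not necessarily distinct, with
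$$\chi_{j_1}+\dots+\chi_{j_n}=(1,\dots,1).\tag{1}$$

*Two polynomials.* For a bit $z$ and vectors $w,w',w''\in\{0,1\}^n$, let
$$Q(z,w,w',w'')=\sum_{e\in[n]}\Big((w'_e+w''_e-w_e-z)^2+(1-z)\,w''_e+z\,(1-w'_e)\Big).$$
Every summand is nonnegative. Hence $Q=0$ if and only if
$$\big(z=0,\ w'=w,\ w''=\mathbf 0\big)\quad\text{or}\quad\big(z=1,\ w'=\mathbf 1,\ w''=w\big).\tag{2}$$
For vectors $v^1,\dots,v^n\in\{0,1\}^n$, let
$$R(v^1,\dots,v^n)=\sum_{e\in[n]}\big(v^1_e+\dots+v^n_e-1\big)^2 .$$
Both polynomials have degree two, with $\|Q\|=O(n)$ and $\|R\|=O(n^3)$.

*Selectors.* Consider the binary tree of dyadic intervals with root $[0,N]$. A node $[a,b]$ with $b-a\ge2$ is *inner*; it has midpoint $c=(a+b)/2$ and children $[a,c]$ and $[c,b]$. The leaves are the intervals $[j,j+1]$. Every root-to-leaf path has exactly $h$ inner nodes. A *selector* consists of the following.

- Variables $x_0,\dots,x_N$, where $x_0$ is $s$, $x_N$ is $t$, and the others are new.
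- For each inner node $u$, a vector $w^u$ of $n$ new variables.
- For each leaf $u=[j,j+1]$, a vector $w^u$ of existing variables: $w^u_e$ is the variable $x_j$ if $e\in S_j$, and the variable $x_{j+1}$ otherwise.
- For each inner node $u=[a,b]$ with midpoint $c$, a $Q$-gadget with pins $(x_a,x_b)$ on the arguments $(x_c,\,w^u,\,w^{[a,c]},\,w^{[c,b]})$.

The output instance has $n$ selectors, which share only $s$ and $t$. It also has one $R$-gadget with pins $(s,t)$, whose arguments are the $n$ root vectors $w^{[0,N]}$. We set
$$k=C_R+nh\,C_Q=O(n^3).$$
The construction takes polynomial time, so it remains to prove equivalence.

*From a cover to a cut.* Suppose that (1) holds. In selector $i$, write $j=j_i$, and set $x_a=1$ exactly for $a\le j$. For each node $u=[a,b]$, set
$$w^u=\begin{cases}\mathbf 1&\text{if }b\le j,\\ \mathbf 0&\text{if }j<a,\\ \chi_j&\text{if }a\le j<b.\end{cases}$$
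At the leaves, this agrees with the values that $w^u$ inherits from $x_0,\dots,x_N$.

If an inner node falls under one of the first two cases, all variables of its gadget are equal, and the gadget costs $0$. Exactly $h$ inner nodes fall under the third case, and each has pins $(1,0)$. Consider such a node, with midpoint $c$.

- If $j<c$, then $x_c=0$, the left child carries $\chi_j$, and the right child carries $\mathbf 0$.
- If $c\le j$, then $x_c=1$, the left child carries $\mathbf 1$, and the right child carries $\chi_j$.

In both cases (2) holds, and the gadget costs $C_Q$. The root carries $\chi_{j_i}$, so the $R$-gadget costs $C_R$ by (1). The total cost is $k$.

*From a cut to a cover.* Take an assignment with $s=1$, $t=0$, and cost at most $k$. In each selector, walk down from the root. At an inner node with midpoint $c$, go left if $x_c=0$ and right if $x_c=1$. By induction, every visited node $[a,b]$ has $x_a=1$ and $x_b=0$. Thus each of the $nh$ visited inner nodes has a gadget of cost at least $C_Q$, and the $R$-gadget costs at least $C_R$. These bounds add up to $k$, and no term has negative cost. So all of them are tight: $R=0$, and $Q=0$ at every visited inner node.

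By (2), the vector $w^u$ takes the same value at all nodes of a walk. The walk in selector $i$ ends in a leaf $[j_i,j_i+1]$ with $x_{j_i}=1$ and $x_{j_i+1}=0$, where this value is $\chi_{j_i}$. Hence the root of selector $i$ carries $\chi_{j_i}$, and $R=0$ gives (1). □

Together with Proposition 1, this completes the proof of Theorem 1.

## 4 Completeness of Bipartite Contraction

We now prove our main result. Section 4.1 establishes hardness, Section 4.2 establishes membership, and Section 4.3 shows that the degree bound is best possible.

**Theorem 2.** *BIPARTITE CONTRACTION($k$) is WK[1]-complete. It remains so on each of the following classes:*

- *(a) graphs of maximum degree at most four;*
- *(b) graphs that can be made bipartite by deleting one vertex.*

By Propositions 1 and 2, this answers the question of [16].

**Corollary 1.** *Even on either class, BIPARTITE CONTRACTION($k$) has no polynomial kernel or compression unless NP ⊆ coNP/poly. It has a polynomial Turing kernel if and only if every problem in WK[1] has one.*

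### 4.1 Hardness

The difference between contraction and deletion is that a monochromatic cycle has one more edge than its rank. On a hexagon, this saving destroys submodularity. With $z_7=z_1$, define
$$\rho(z_1,\dots,z_6)=\min\Big\{5,\ \sum_{i=1}^6|z_i-z_{i+1}|\Big\}.$$
This is the rank of the set of edges of a 6-cycle whose ends have different $z$-values. It is a splitting function, and checking the four values of $(x,y)$ gives
$$\rho(x,0,1,y,1,0)=4+x-2y+xy .$$
Thus $\rho$ is not submodular, and $\rho$-CUT($k$) is WK[1]-hard by Theorem 1.

We need two more properties of $\rho$, which edge terms share. Complementing all arguments does not change the cost, and changing one argument changes the cost by at most 2.

The next lemma gives the hardness part of Theorem 2. Its connectors serve the same purpose as the expanders in the degree reduction of Papadimitriou and Yannakakis [21].

**Lemma 4.** *Given an instance $I$ of $\rho$-CUT, one can construct in polynomial time a graph $G$ with $\mathrm{bc}(G)=\mathrm{opt}(I)$. The graph can be chosen from class (a), or alternatively from class (b).*

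*Proof.* *Ports.* For each $\rho$-term $(z_1,\dots,z_6)$, create a new cycle $v_1\cdots v_6$. For each edge term $(z_1,z_2)$, create a new edge $v_1v_2$. We call these vertices *ports* and these edges *term edges*. The port $v_i$ is *owned* by the variable $z_i$, except that $s$ owns it when $z_i$ is $t$. Let $\tau(v_i)=1$ if $z_i$ is $t$, and $\tau(v_i)=0$ otherwise. Put
$$\varepsilon(v_i)=(i\bmod 2)\oplus\tau(v_i).$$

*Connectors.* For each variable that owns $M\ge1$ ports, we form a multigraph on these ports and some new vertices, called its *connector*. The new vertices have $\varepsilon=0$.

- For (a), take a grid with $M$ rows and $2M$ columns. Join the $j$th port to the top vertices of columns $2j-1$ and $2j$.
- For (b), take a single *hub* vertex, and join each port to it by two parallel edges.

Both connectors have the following property.

> (∗) If the vertices are labeled 0 and 1, and each label occurs on at least $\mu$ ports, then at least $2\mu$ edges have differently labeled ends.

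For (b), at least $\mu$ ports disagree with the hub, and each contributes two edges. For (a), match $\mu$ ports labeled 0 with $\mu$ ports labeled 1. Each matched pair gives two pairs of columns, so we obtain $2\mu\le M$ disjoint pairs of columns. Give each pair of columns its own row. From the first port, go down the first column to that row, along the row, and up the second column to the second port. These $2\mu$ paths are edge-disjoint, and each has differently labeled ends. This proves (∗).

*The graph.* The graph $G$ consists of the term edges and the connectors, with each connector edge $uv$ replaced by a path with new inner vertices. We call this path a *link*. It has length 2 if $\varepsilon(u)=\varepsilon(v)$, and length 3 otherwise.

In case (a), a port meets at most two term edges and exactly two links, and a grid vertex meets at most four links. So the maximum degree is at most four.

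In case (b), delete the hub of $s$, if there is one. Color each port $v_i$ with $i\bmod 2$, and each remaining hub with 0. All term edges are properly colored. The coloring extends properly along the intact links, and what remains of the other links are pendant paths. So the remaining graph is bipartite.

*The cost of a coloring.* Let $c$ color the vertices of the connectors, including the ports, and define labels $\lambda(v)=c(v)\oplus\varepsilon(v)$. A term edge is monochromatic exactly when its ends have different values of $\lambda\oplus\tau$, because their indices have opposite parity. The graphs of different terms are vertex-disjoint. Hence the rank of the monochromatic term edges is the total cost of the terms, each evaluated at the values of $\lambda\oplus\tau$ on its own ports. Call this number $A(\lambda)$.

A link is *broken* if its ends have different labels. Let $B(\lambda)$ be the number of broken links. By the choice of lengths, $c$ extends to a proper coloring of a link exactly when that link is not broken. On a broken link, it extends with exactly one monochromatic edge. So some extension of $c$ to $G$ has rank at most $A(\lambda)+B(\lambda)$.

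Conversely, given any extension, pick one monochromatic edge from each broken link. A picked edge has an end inside its link, and this end meets no other picked edge and no term edge. So each picked edge raises the rank by one, and the rank is at least $A(\lambda)+B(\lambda)$. By Lemma 1,
$$\mathrm{bc}(G)=\min_\lambda\big(A(\lambda)+B(\lambda)\big).$$

*Making the labels consistent.* Consider a connector in which the less frequent port label occurs on $\mu$ ports. Give all vertices of this connector the other label. By (∗), this lowers $B$ by at least $2\mu$. It changes the labels of only $\mu$ ports, so it raises $A$ by at most $2\mu$. The minimum is therefore attained by a labeling that is constant on every connector.

Such labelings correspond to assignments with $t=1-s$, and for them $B=0$ and $A$ is the cost of the assignment. Since costs are invariant under complementation, we may take $s=1$ and $t=0$. Thus $\mathrm{bc}(G)=\mathrm{opt}(I)$. □

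### 4.2 Membership

To place the problem in WK[1], we must check that a contraction yields a bipartite graph without reading the graph. We describe the coloring by a few intervals and count its monochromatic edges from a table. Reducing edge failures to range queries along a spanning tree is a known device from connectivity oracles, see e.g. [10].

**Lemma 5.** BIPARTITE CONTRACTION($k$) $\le_{ppt}$ NDTM HALTING($k\log n$).

*Proof.* Let $(G,k)$ be an instance with $n$ vertices, where $k\le n$. If $\log n>k^2$, we solve it in polynomial time by Proposition 3 and output a fixed equivalent instance. So assume $\log n\le k^2$.

Fix a spanning forest of $G$ with one rooted tree per component. Number the vertices $1,\dots,n$ in preorder, so that the descendants of each vertex form an interval. Let $c_0(v)$ be the parity of the depth of $v$. For intervals $X,Y\subseteq[n]$ and $\beta\in\{0,1\}$, compute
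$$T(X,Y,\beta)=\big|\{(u,v)\in X\times Y:\ uv\in E(G),\ c_0(u)\oplus c_0(v)=\beta\}\big| .$$
This table has $O(n^4)$ entries of $O(\log n)$ bits each.

Our machine guesses a partition of $[n]$ into at most $2k+1$ intervals, and a bit $b_X$ for each interval $X$. These define the coloring $c(v)=c_0(v)\oplus b_X$ for $v\in X$. It also guesses a set $L$ of at most $2k^2$ unordered pairs of distinct vertices. It halts if the following tests succeed, and loops otherwise.

1. For each $uv\in L$, with $u\in X$ and $v\in Y$, we have $T(\{u\},\{v\},b_X\oplus b_Y)=1$.
2. We have $\sum_{X,Y}T(X,Y,b_X\oplus b_Y)=2|L|$, summing over ordered pairs of intervals of the partition.
3. The rank of $L$ is at most $k$.

Test 1 says that $L$ consists of monochromatic edges. The sum in Test 2 counts every monochromatic edge twice. So if all tests succeed, $L$ is the set of all monochromatic edges, and $\mathrm{bc}(G)\le k$ by Lemma 1.

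Conversely, let $c$ be a coloring whose set $L$ of monochromatic edges has rank at most $k$. These edges touch at most $2k$ vertices, so $|L|\le2k^2$. By swapping colors within components, we may assume that every root has color 0. At most $k$ forest edges are monochromatic, since they form an acyclic subset of $L$. Moreover, $c(v)\ne c_0(v)$ exactly when the path from $v$ to its root contains an odd number of them. The set of such $v$ is therefore a symmetric difference of at most $k$ intervals. Hence $[n]$ splits into at most $2k+1$ intervals on which $c\oplus c_0$ is constant, and some guess passes all tests.

As in [17, Section 4.4], the table is stored in the states of the machine. To look up an entry, the machine scans its $O(\log n)$-bit address while descending a binary tree of states. A chain of states attached to the leaf then writes the entry on the tape. The machine has size $n^{O(1)}$ and is constructed in polynomial time. Its halting computations take $(k+\log n)^{O(1)}$ steps on a single tape. Since $\log n\le k^2$, the output parameter is $k^{O(1)}$. □

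Theorem 2 follows from Theorem 1, Lemmas 4 and 5, and Proposition 1.

### 4.3 Graphs of Maximum Degree Three

**Theorem 3.** *If $G$ has maximum degree at most three, then $\mathrm{bc}(G)$ equals the least number of edge deletions that make $G$ bipartite. Consequently, BIPARTITE CONTRACTION($k$) has a randomized polynomial compression on such graphs.*

*Proof.* The deletion number is the least number of monochromatic edges in a coloring, so it is at least $\mathrm{bc}(G)$ by Lemma 1. Now choose a coloring of minimum rank and, subject to that, with the fewest monochromatic edges.

Suppose that a vertex $v$ meets at least two monochromatic edges, and flip its color. Removing the old monochromatic edges at $v$ lowers the rank by at least one, and at most one new monochromatic edge appears. So the rank does not grow while the number of monochromatic edges drops, a contradiction. The monochromatic edges therefore form a matching, and their number equals their rank.

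The last claim follows because EDGE BIPARTIZATION($k$) has a randomized polynomial kernel [19]. □

## 5 Further Consequences

### 5.1 Approximate Kernels

We use the framework of Lokshtanov et al. [20]. A *solution* of $(G,k)$ is an edge set $F$ such that $G/F$ is bipartite, and its *value* is $\min\{|F|,k+1\}$. An *$\alpha$-approximate polynomial kernel* computes, in polynomial time, an instance of size $k^{O(1)}$. Given a $\gamma$-approximate solution of that instance, it recovers in polynomial time an $\alpha\gamma$-approximate solution of $(G,k)$.

**Theorem 4.** *There is a constant $\delta>0$ such that BIPARTITE CONTRACTION($k$) has no $(1+\delta)$-approximate polynomial kernel unless NP ⊆ coNP/poly.*

The proof is a gap composition in the sense of [20]. It uses two further known results.

- For some $\eta>0$, there is a polynomial-time map from 3-CNF formulas to pairs $(H,\ell)$, with $H$ a cubic graph, such that the vertex cover number $\mathrm{vc}(H)$ is at most $\ell$ for satisfiable formulas and exceeds $(1+\eta)\ell$ for the others [1, 4].
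- Let $m(n)$ be a polynomial. Suppose that a polynomial-time player can decide whether at least one of $m(n)$ given 3-CNF formulas of size at most $n$ is satisfiable, while sending $O(m(n)\log m(n))$ bits to a cooperative unbounded player who does not see the input. Then NP ⊆ coNP/poly [8].

*Proof (of Theorem 4).* Since $H$ is cubic, $\mathrm{vc}(H)\ge|V(H)|/2$. Pairs with $\ell<|V(H)|/2$ thus come from unsatisfiable formulas and can be discarded. We may also assume $\ell\le|V(H)|$. The polynomial
$$P_H=\sum_{v\in V(H)}y_v+\sum_{uv\in E(H)}(1-y_u)(1-y_v)$$
has minimum $\mathrm{vc}(H)$ and norm $O(\ell)$. Apply Lemma 2 with $f=\rho$, and put $\theta=D\ell+C_{P_H}$. Then $0<\theta\le\kappa\ell$ for an absolute constant $\kappa$. Let $\delta=D\eta/\kappa$. With pins $(1,0)$, the least cost of the $P_H$-gadget is at most $\theta$ if the formula is satisfiable. Otherwise it exceeds $\theta+D\eta\ell\ge(1+\delta)\theta$.

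Suppose that a $(1+\delta)$-approximate polynomial kernel exists. The first player groups her formulas by the value of $\theta$, which gives $n^{O(1)}$ groups. For a group with graphs $H_1,\dots,H_g$, she takes variables $x_0=s,x_1,\dots,x_g=t$. For each $i$, she adds a $P_{H_i}$-gadget on new variables with pins $(x_{i-1},x_i)$.

In every assignment with $s=1$ and $t=0$, some gadget has pins $(1,0)$. Moreover, any one gadget can be given these pins while all others cost 0. So the optimum is the smallest of the least costs of the individual gadgets.

She converts this instance into a graph $G$ by Lemma 4, sets $k=\lceil(1+\delta)\theta\rceil$, and sends the kernel of $(G,k)$. The second player returns an optimal solution, which she lifts to $(G,k)$. The lifted solution has value at most $(1+\delta)\theta$ if and only if the group contains a satisfiable formula.

In total she sends $n^{O(1)}$ bits, where the bound does not depend on the number of formulas. Choosing $m(n)$ to be a large enough polynomial gives NP ⊆ coNP/poly. □

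### 5.2 Other Cut Problems

Edge terms can usually be eliminated from Theorem 1. This extends the lower bound to hypergraph $s$-$t$ cut problems in which every hyperedge is charged by the same function.

**Corollary 2.** *Let $f$ be a non-submodular splitting function with $\beta:=f(1,0,\dots,0)+f(0,1,\dots,1)>0$. Then $f$-CUT($k$) is WK[1]-hard on instances without edge terms.*

*Proof.* We have $f(x,y,\dots,y)+f(y,x,\dots,x)=\beta|x-y|$. Replace each edge term by these two $f$-terms, each original $f$-term by $\beta$ copies, and $k$ by $\beta k$. □

One example is the CHAIN SAT problem of Chitnis, Egri, and Marx [3], which is fixed-parameter tractable for chains of bounded length [18].

**Corollary 3.** *CHAIN SAT($k$) is WK[1]-hard for chains on four variables.*

*Proof.* Let $f(z_1,\dots,z_4)$ be 0 if $z_1\le z_2\le z_3\le z_4$, and 1 otherwise. Then $\beta=1$ and $f(x,0,1,y)=1-y+xy$, so Corollary 2 applies. The conditions $s=1$ and $t=0$ are enforced by $k+1$ copies of a unary constraint each. □

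## 6 Discussion

We have shown that BIPARTITE CONTRACTION($k$) is WK[1]-complete, which separates it from both deletion versions of the problem under the usual assumptions. The whole difference comes from the one edge saved when a monochromatic cycle is contracted. That saving makes the cost non-submodular, and by Theorem 1 any failure of submodularity is enough. Our bounds for ordinary and approximate kernels assume only NP ⊄ coNP/poly. The bound for Turing kernels assumes the conjecture of [17].

Some questions remain. Our graphs are far from planar, and we do not know whether the problem has a polynomial kernel on planar graphs. We have not tried to determine the best ratio of an approximate polynomial kernel. Finally, Theorem 1 covers only costs that vanish on both constant tuples. It would be interesting to extend it to a classification of all Boolean minimum-cost constraint problems by kernelization complexity.

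## A Problem Definitions

BIPARTITE CONTRACTION
**Input:** A graph $G$ and an integer $k$.
**Task:** Decide whether $\mathrm{bc}(G)\le k$.

CHAIN SAT
**Input:** A list of Boolean constraints of the forms $x$, $\neg x$, and $(x_1\to x_2)\wedge\dots\wedge(x_{r-1}\to x_r)$, with repetitions allowed, and an integer $k$.
**Task:** Decide whether some assignment violates at most $k$ constraints.

CLIQUE
**Input:** An $n$-vertex graph and an integer $k$.
**Task:** Decide whether some $k$ vertices are pairwise adjacent.

EDGE BIPARTIZATION
**Input:** A graph and an integer $k$.
**Task:** Decide whether deleting at most $k$ edges makes the graph bipartite.

EXACT SET COVER
**Input:** A family of subsets of $[n]$.
**Task:** Decide whether some subfamily covers each element exactly once.

NDTM HALTING
**Input:** A nondeterministic single-tape Turing machine of size $n$ and an integer $k$.
**Task:** Decide whether some computation on the empty input halts within $k$ steps.

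SET COVER
**Input:** A family of subsets of $[n]$ and an integer $k$.
**Task:** Decide whether at most $k$ of the sets have union $[n]$.
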